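\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}

\title{Michelson-Morley experiments at any tilt: a signal that no natural implementation of the Principle of free mobility avoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the implementations of the Principle of free mobility that are additive in the sources, covariant and free of a length scale. We derive the Michelson-Morley signal of each of them for any tilt of the axis of rotation and any interior of the Earth. They all obey one sharp lower bound, of order $10^{-13}$ at intermediate latitudes, so that a single laboratory able to tilt its setup can test them all.
\end{abstract}

\section*{Introduction}

In 1979 Brillet and Hall \cite{BH} monitored a rotating optical cavity at Boulder. They found a signal at twice the frequency of rotation, fixed in the laboratory and of amplitude $2\times10^{-13}$, which they regarded as spurious. The experiment has since been repeated, notably at D\"usseldorf \cite{Antonini,Eisele} and Berlin \cite{Herrmann,Nagel}, with sensitivities reaching $10^{-17}$ and $10^{-18}$. In all these experiments the axis of rotation was kept vertical.

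The usual reading of General relativity predicts no such signal. The Principle of free mobility, as advocated by Bel, does predict one: rigid bodies are taken to follow a Euclidean metric, while round trips of light follow the curved quotient metric of the co-moving frame. The prediction depends on how the Euclidean metric is chosen. Bel and Molina \cite{BM} used a quo-harmonic condition and a homogeneous Earth. Harmonic conditions were considered in \cite{BMM,Tides}, and Soler \cite{Soler} made a third choice. The work closest to ours is that of Bel \cite{Bel}, who expanded the signal of \cite{BM} to second order in the tilt of the axis and found a tilt of $0.06$ rad that cancels it at Boulder. Klauber \cite{Klauber} later pointed out that the signal of \cite{BM} is absent from the data of \cite{Antonini}. But Bel offered his condition only as a guess, and the failure of one choice leaves the others untested.

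We remove here the three restrictions of \cite{Bel}: to one implementation, to a homogeneous Earth and to small tilts. We call an implementation \emph{natural} if it is additive in the sources, covariant, and contains no length of its own.

The first section describes the field of the Earth. The second classifies the natural implementations. The third gives the exact dependence of the signal on the tilt. The last one derives the predictions and compares them with published data.

With $\omega$ the angular velocity of the setup and $\tau$ the local time, the round-trip speed of light is:
\begin{equation*}
c(\vec n)=1+a_0+a_2\cos2\omega\tau+b_2\sin2\omega\tau
\end{equation*}
We write $A=\sqrt{a_2^2+b_2^2}$, and $A_{\max}$ for the maximum of $A$ over all directions of the axis. At the linear approximation we prove the following.

i) The natural implementations form a family with two parameters, which contains the quo-harmonic, the harmonic and Soler's.

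ii) At every tilt $A=A_{\max}\sin\gamma_+\sin\gamma_-$, where $\gamma_\pm$ are the angles between the axis and two fixed lines. If $A_{\max}\neq0$, these lines are the only axes that cancel the signal.

iii) This is the main result. Consider a site at distance $r$ from the center of the Earth and at co-latitude $0<\theta<\pi/2$, and let $\Omega$ be the angular velocity of the Earth. For every natural implementation and every distribution of mass:
\begin{equation}
\label{main}
A_{\max}\ge\Big(1-\frac{\eta}{\sin2\theta}\Big)A_*,\qquad
A_*=\frac32\,\frac{\Omega^2r^2\sin^3\theta\cos\theta}{3\sin\theta\cos\theta+\sqrt{1+3\cos^2\theta}}
\end{equation}
where $\eta$, defined in (\ref{eta}), measures the departure of the Earth from spherical symmetry. The constant $A_*$ is optimal. It is $3.5\times10^{-13}$ at Boulder and $2.0\times10^{-13}$ at Berlin.

iv) For any hydrostatic Earth with the observed moments, and to first order in the flattening, Bel's cancelling tilt at Boulder is $0.052$ to $0.053$ rad rather than $0.06$. Moreover exactly one natural implementation gives no untilted signal. Existing data leave only a neighborhood of it, where a tilt of $1^\circ$ would give more than $10^{-13}$.

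\section{A model of the gravitational field of the Earth with an arbitrary interior}

We use geometrized units. In the co-moving frame, $(\rho,\varphi,z)$ and $(r,\theta,\varphi)$ are the cylindrical and polar coordinates, $\vec e_\rho,\vec e_r,\dots$ are their unit vectors, and:
\begin{equation}
s=\sin^2\theta,\qquad w=\sin\theta\cos\theta
\end{equation}
The density $\mu$ is bounded and has compact support. With $\vec d=\vec x-\vec y$ and $d=|\vec d\,|$, the Newtonian potential and the superpotential \cite{CL} are:
\begin{equation}
U=\int\frac{\mu(\vec y)}{d}\,d^3y,\qquad X=\int\mu(\vec y)\,d\;d^3y
\end{equation}
so that:
\begin{equation}
\label{hess}
\partial_i\partial_jX=\int\frac{\mu(\vec y)}{d}\Big(\delta_{ij}-\frac{d_id_j}{d^2}\Big)d^3y,\qquad \Delta X=2U
\end{equation}
Throughout the paper we keep only the terms linear in $\mu$ or in $\Omega^2$. The quotient metric is then \cite{BM}:
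\begin{equation}
\label{ghat}
\hat g=(1+2U)\,\mathbf 1+\Omega^2\rho^2\,\vec e_\varphi\otimes\vec e_\varphi
\end{equation}
We denote by $M$, $R$, $I$ and $J_2$ the mass, mean radius, mean moment of inertia and quadrupole coefficient of the Earth. We use the values:
\begin{equation}
\frac MR=6.96\times10^{-10},\quad \Omega^2R^2=2.40\times10^{-12},\quad
\frac{I}{MR^2}=0.3307,\quad J_2=1.083\times10^{-3}
\end{equation}
and $f=3.35\times10^{-3}$ for the flattening of the surface.

\paragraph{An arbitrary interior.}
Given a site at distance $r$ from the center, write $\mu=\mu_0+\mu_1$. Here $\mu_0$ is any non-negative, non-zero, spherically symmetric density contained in the ball of radius $r$, with mass $M_0$ and moment of inertia $I_0$. The average of $d$ over a sphere of radius $y\le r$ is $r+y^2/(3r)$. The superpotential of $\mu_0$ is therefore $X_0=M_0r+I_0/(2r)$, and its Hessian is:
\begin{equation}
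\label{Gamma}
\partial\partial X_0=\frac{X_0'}{r}\,\mathbf 1-\Gamma\,\vec e_r\otimes\vec e_r,\qquad
\Gamma=\frac{M_0}{r}-\frac{3I_0}{2r^3}>0
\end{equation}
For the Earth $\Gamma=3.51\times10^{-10}$, against $2.78\times10^{-10}$ for a homogeneous ball. We measure the remainder by:
\begin{equation}
\label{eta}
\eta=\frac1\Gamma\int\frac{|\mu_1(\vec y)|}{d}\,d^3y
\end{equation}
The flattening contributes to $\eta$ a term of order $f$. Lateral variations of $1\%$ of the mean density throughout the Earth would contribute $0.02$.

\paragraph{A hydrostatic interior.}
For detailed numbers we shall also use a hydrostatic Earth, to first order in the flattening. Its level surfaces are the spheroids $r=\ell\,(1-\frac23f(\ell)P_2(\cos\theta))$, with $\ell\le R$ and $f(R)=f$. The density is any non-increasing function of $\ell$.

Such a density is a superposition of homogeneous spheroids with non-negative masses. Let $\langle\cdot\rangle$ be the average over these spheroids, weighted by their masses, and let $u=\ell^2/R^2$. A homogeneous spheroid of mass $m$ has $\int\mu y^2=\frac35m\ell^2$ and $\int\mu y^nP_2=-\frac25mf(\ell)\ell^n$. Hence $I=\frac25MR^2\langle u\rangle$ and $J_2=\frac25\langle fu\rangle$. The term of degree 2 in the Legendre expansion of $d$ has the coefficient $y^4/(7r^3)-y^2/(3r)$. Outside the Earth we thus obtain:
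\begin{equation}
\label{X}
X=Mr+\frac{I}{2r}+X_2(r)P_2(\cos\theta),\qquad
X_2=MJ_2R^2\Big(\frac1{3r}-\frac{kR^2}{7r^3}\Big)
\end{equation}
The only number in (\ref{X}) that the observed moments do not fix is $k=\langle fu^2\rangle/\langle fu\rangle$. It satisfies:
\begin{equation}
\label{k}
0.826<\frac{5I}{2MR^2}\le k\le1
\end{equation}
To see this, let $\bar\mu(\ell)$ be the mean density inside the level $\ell$. Clairaut's equation \cite{Jeffreys} can be written:
\begin{equation}
(\bar\mu^2\ell^6f')'=6\bar\mu(\bar\mu-\mu)\ell^4f
\end{equation}
Since $\bar\mu\ge\mu$, its regular positive solution is non-decreasing. Chebyshev's inequality with the weight $u$ then gives $k\ge\langle u^2\rangle/\langle u\rangle\ge\langle u\rangle$. The upper bound follows from $u\le1$.

Let $\vec v_1$, $\vec v_2$ and $\vec v_3$ point up, south and east. The first two are obtained from $\vec e_r$ and $\vec e_\theta$ by a rotation through the angle $-2fw$. In the polar basis (\ref{X}) gives $X_{\theta\theta}-X_{\varphi\varphi}=3sX_2/r^2$ and $X_{r\theta}=-3w(X_2/r)'$. On the surface and in the basis $\vec v_i$, the Hessian therefore satisfies:
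\begin{equation}
\label{Xv}
X_{22}-X_{33}=j_1s,\qquad X_{12}=j_2w,\qquad X_{33}-X_{11}=\Gamma\,(1+O(f))
\end{equation}
where:
\begin{equation}
\label{j}
j_1=\frac{MJ_2}{R}\Big(1-\frac{3k}7\Big),\qquad
j_2=\frac{MJ_2}{R}\Big(2-\frac{12k}7\Big)-2f\Gamma
\end{equation}
By (\ref{k}), $j_1$ lies between $4.3\times10^{-13}$ and $4.9\times10^{-13}$, and $-j_2$ between $1.9\times10^{-12}$ and $2.2\times10^{-12}$.

\section{The implementations of the Principle of free mobility}

An implementation is a rule that assigns a Euclidean metric $\bar g$ to the co-moving frame. Put $h=\hat g-\bar g$. We call the rule natural if, at the linear approximation, it has three properties.

a) \emph{Additivity.} There are tensors $K$ and $H$, independent of $\mu$ and of the magnitude and sign of $\Omega$, such that:
\begin{equation}
h_{ij}(\vec x)=\int K_{ij}(\vec x,\vec y)\,\mu(\vec y)\,d^3y+\Omega^2H_{ij}(\vec x)
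\end{equation}
$K$ is continuous for $\vec x\ne\vec y$ and does not depend on the axis of rotation, and $H$ is continuous.

b) \emph{Covariance.} If the masses and the axis are displaced or reflected, $h$ is displaced or reflected with them.

c) \emph{Absence of a length.} Under $\vec x\to L\vec x$, $\mu\to\mu/L^2$, $\Omega\to\Omega/L$, the Cartesian components of $h$ at corresponding points are unchanged.

The tensor $\hat g-\mathbf 1$ itself has these three properties. We do not assume that $\bar g$ is defined by a differential equation.

We claim that the natural implementations are exactly those with:
\begin{equation}
\label{h}
h=2U\,\mathbf 1+\lambda\,\partial\partial X
+\Omega^2\rho^2\big(3\nu\,\vec e_\rho\otimes\vec e_\rho+(1+\nu)\,\vec e_\varphi\otimes\vec e_\varphi\big)
\end{equation}
where $\lambda$ and $\nu$ are real constants.

Set first $\Omega=0$. By b), $K_{ij}$ is a combination of $\delta_{ij}$ and $d_id_j/d^2$ with coefficients that depend only on $d$. By c) these coefficients are proportional to $1/d$. Using (\ref{hess}) we can write $h=(2+\lambda')U\mathbf 1+\lambda\,\partial\partial X$, so that:
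\begin{equation}
\bar g_{ij}=(1-\lambda'U)\delta_{ij}-\lambda\,\partial_i\partial_jX
\end{equation}
The last term is an infinitesimal change of coordinates and carries no curvature. Outside the masses the Ricci tensor of $\bar g$ is therefore $\frac12\lambda'\partial_i\partial_jU$. It vanishes for all $\mu$ only if $\lambda'=0$.

Set now $\mu=0$. By b), $H$ is invariant under translations along the axis and rotations about it. It is also invariant under $z\to-z$ and $\varphi\to-\varphi$. It is therefore diagonal in the cylindrical basis, with entries that depend only on $\rho$. By c) the entries are $H_1\rho^2$, $H_2\rho^2$ and $H_3\rho^2$ with constant $H_a$. Introducing the radial length $l=\rho-\frac16H_1\Omega^2\rho^3$ we get:
\begin{equation}
\label{warp}
d\bar s^2=dl^2+L_1^2d\varphi^2+L_2^2dz^2
\end{equation}
with:
\begin{equation}
L_1=l+\tfrac16(H_1+3-3H_2)\Omega^2l^3,\qquad L_2=1-\tfrac12H_3\Omega^2l^2
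\end{equation}
The metric (\ref{warp}) is flat if and only if $L_1''=L_2''=L_1'L_2'=0$. This means $H_3=0$ and $H_1=3(H_2-1)$, which gives (\ref{h}) with $\nu=H_2-1$.

Conversely, (\ref{h}) satisfies a), b) and c), and it corresponds to the flat metric:
\begin{equation}
\label{xi}
\bar g_{ij}=\delta_{ij}-\partial_i\xi_j-\partial_j\xi_i,\qquad
\vec\xi=\tfrac12\lambda\,\vec\nabla X+\tfrac12\nu\,\Omega^2\rho^3\vec e_\rho
\end{equation}
This proves the claim.

To locate the earlier models in this family, consider the supplementary conditions:
\begin{equation}
\label{supp}
\partial_jh_{ij}-\kappa\,\partial_ih_{jj}=\gamma\,\partial_i\big(U+\tfrac12\Omega^2\rho^2\big)
\end{equation}
Substitution shows that (\ref{h}) satisfies (\ref{supp}) if and only if:
\begin{equation}
2(1+\lambda)-2\kappa(3+\lambda)=\gamma=8\nu-1-2\kappa(1+4\nu)
\end{equation}
Each condition with $\kappa\neq1$ therefore selects one natural implementation. We find:
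\begin{center}
\begin{tabular}{lcc}
 & $(\kappa,\gamma)$ & $(\lambda,\nu)$\\ \hline
quo-harmonic \cite{BM,Bel} & $(1/2,\,0)$ & $(1,\,1/2)$\\
harmonic \cite{BMM,Tides} & $(1/2,\,-1)$ & $(0,\,1/4)$\\
Soler \cite{Soler}, $\bar g=\mathbf 1$ & & $(0,\,0)$
\end{tabular}
\end{center}
In the first case, comparison with (\ref{X}) identifies the two matching constants of \cite{Bel}. To leading order in $f$ they are $\sigma_1=\langle u\rangle-1=-0.173$ and $\sigma_2=(k-1)/14$.

The principal transforms of \cite{BM,Tides} are built on the eigenvectors of the Ricci tensor. They are not defined by an additive rule and are not covered by (\ref{h}). The next section applies to them as well.

\section{Michelson-Morley experiments with a tilted axis}

If lengths are measured with $\bar g$, the round-trip speed of light in vacuum along the unit vector $\vec n$ is \cite{Bel}:
\begin{equation}
c(\vec n)=\sqrt{\bar g(\vec n,\vec n)/\hat g(\vec n,\vec n)}=1-\tfrac12h(\vec n,\vec n)
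\end{equation}
In this section $h$ is any symmetric tensor. Let the axis of the setup be:
\begin{equation}
\vec t_1=\cos\delta\,\vec v_1+\sin\delta\,(\cos\beta\,\vec v_2+\sin\beta\,\vec v_3)
\end{equation}
Let $\vec t_2$ and $\vec t_3$ be the images of $\vec v_2$ and $\vec v_3$ under the rotation about a horizontal line that takes $\vec v_1$ to $\vec t_1$. Light travels along $\vec n=\cos\omega\tau\,\vec t_2+\sin\omega\tau\,\vec t_3$. With $\vec m=\vec t_2+i\vec t_3$ we have:
\begin{equation}
\label{Z}
Z:=a_2+ib_2=-\tfrac14h(\vec m,\vec m)
\end{equation}
In terms of $\zeta=e^{i\beta}\tan(\delta/2)$:
\begin{equation}
\vec m=\cos^2\frac\delta2\,\big(-2\zeta\,\vec v_1+(1-\zeta^2)\,\vec v_2+i(1+\zeta^2)\,\vec v_3\big)
\end{equation}
Hence, with no approximation in $\delta$:
\begin{equation}
\label{quartic}
Z=\cos^4\frac\delta2\,\big(Z_0+Z_1\zeta+E\zeta^2-\bar Z_1\zeta^3+\bar Z_0\zeta^4\big)
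\end{equation}
where the bars denote complex conjugation and:
\begin{equation}
Z_0=-\tfrac14(h_{22}-h_{33}+2ih_{23}),\quad Z_1=h_{12}+ih_{13},\quad E=\tfrac12(h_{22}+h_{33})-h_{11}
\end{equation}
In particular, four azimuths $\beta$ at the same tilt isolate $E$ and cancel any constant offset:
\begin{equation}
\label{four}
Z(0)-Z(\pi/2)+Z(\pi)-Z(3\pi/2)=E\sin^2\delta
\end{equation}

To describe the amplitude we borrow the construction of the optic axes of a biaxial crystal \cite{BW}. Let $h_{\min}\le h_{\rm mid}\le h_{\max}$ be the eigenvalues of $h$, and let $\vec p$ and $\vec q$ be unit eigenvectors for the first and the last. Put:
\begin{equation}
S(h)=h_{\max}-h_{\min}
\end{equation}
If $S=0$ there is no signal. Otherwise define:
\begin{equation}
\vec N_\pm=\cos V\,\vec p\pm\sin V\,\vec q,\qquad \sin^2V=(h_{\max}-h_{\rm mid})/S
\end{equation}
Comparing eigenvalues shows that:
\begin{equation}
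h=h_{\rm mid}\mathbf 1-\tfrac12S\,(\vec N_+\otimes\vec N_-+\vec N_-\otimes\vec N_+)
\end{equation}
Since $\vec m\cdot\vec m=0$, (\ref{Z}) becomes $Z=\frac14S\,(\vec N_+\cdot\vec m)(\vec N_-\cdot\vec m)$. If $\gamma_\pm$ is the angle between $\vec t_1$ and $\vec N_\pm$, then $|\vec N_\pm\cdot\vec m|=\sin\gamma_\pm$. Therefore:
\begin{equation}
\label{fresnel}
A=A_{\max}\sin\gamma_+\sin\gamma_-,\qquad A_{\max}=\tfrac14S(h)
\end{equation}
the maximum being reached when $\vec t_1$ is orthogonal to $\vec p$ and $\vec q$. This is result ii).

If the meridian is a plane of symmetry, then $Z_0=a_{20}$ and $Z_1=F$ are real. With $G=h_{33}-h_{11}=E+2a_{20}$ and $Y=2\zeta/(1-\zeta^2)$, Eq. (\ref{quartic}) reads:
\begin{equation}
Z=\tfrac14\cos^4\frac\delta2\,(1-\zeta^2)^2\,(GY^2+2FY+4a_{20})
\end{equation}
For $G\ne0$ the two cancelling axes are then given by:
\begin{equation}
\label{roots}
Y_\pm=\frac{-F\pm\sqrt{F^2-4Ga_{20}}}{G}
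\end{equation}
If $F^2\ge4Ga_{20}$ they lie in the meridian plane, with $\tan\delta=|Y_\pm|$. Otherwise they are mirror images in that plane. Since $Y=\delta e^{i\beta}(1+O(\delta^2))$, their common tilt, when small, is then $\delta_0\approx\sqrt{4a_{20}/G}$.

\section{Concluding results}

\paragraph{Proof of the lower bound.}
We use three elementary properties of $S$. It is a seminorm that ignores multiples of $\mathbf 1$. In an orthonormal basis, two diagonal components of $h$ differ by at most $S(h)$. An off-diagonal component is at most $S(h)/2$ in absolute value.

Take $0<\theta<\pi/2$, the southern hemisphere being obtained by reflection, and put $W=\Omega^2r^2s$. Let $X_1$ be the superpotential of $\mu_1$. By (\ref{Gamma}) and (\ref{h}) we have $h=h^0+\lambda\,\partial\partial X_1$ up to a multiple of $\mathbf 1$, where:
\begin{equation}
\label{h0}
h^0=-\lambda\Gamma\,\vec e_r\otimes\vec e_r+W\big(3\nu\,\vec e_\rho\otimes\vec e_\rho+(1+\nu)\,\vec e_\varphi\otimes\vec e_\varphi\big)
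\end{equation}
Since $\vec e_\rho=\sin\theta\,\vec e_r+\cos\theta\,\vec e_\theta$:
\begin{align}
h^0_{\theta\theta}-h^0_{\varphi\varphi}&=W\big(\nu(2-3s)-1\big)\label{c1}\\
h^0_{r\theta}&=3\nu Ww\label{c2}\\
h^0_{\varphi\varphi}-h^0_{rr}&=\lambda\Gamma+W(1+\nu-3\nu s)\label{c3}
\end{align}
One combination of these components is free of both $\lambda$ and $\nu$:
\begin{equation}
\label{T}
T_{ij}h^0_{ij}:=(2-3s)\,h^0_{r\theta}-3w\,(h^0_{\theta\theta}-h^0_{\varphi\varphi})=3wW
\end{equation}
The symmetric tensor $T$ so defined is trace-free. Because $9w^2+(2-3s)^2=4-3s$, its eigenvalues are $3w$ and $\frac12(-3w\pm\sqrt{4-3s})$. Only one of them is negative, namely $-T_*$ with:
\begin{equation}
T_*=\tfrac12\big(3w+\sqrt{4-3s}\big)
\end{equation}
and the other two add up to $T_*$. Evaluating the contraction in an eigenbasis of $T$ gives $T_{ij}h^0_{ij}\le T_*S(h^0)$. Therefore:
\begin{equation}
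\label{S0}
S(h^0)\ge\frac{3wW}{T_*}=4A_*
\end{equation}

It remains to control the non-spherical part, uniformly in $\lambda$. Each element of mass in (\ref{hess}) contributes a tensor with $S=1/d$, so that:
\begin{equation}
S(\lambda\,\partial\partial X_1)\le|\lambda|\,\Gamma\eta
\end{equation}
On the other hand (\ref{h0}) gives $h^0(\vec e_\rho,\vec e_z)=-\lambda\Gamma w$, whence $|\lambda|\Gamma\le S(h^0)/\sin2\theta$. The triangle inequality now yields:
\begin{equation}
\label{pert}
|S(h)-S(h^0)|\le\frac{\eta}{\sin2\theta}\,S(h^0)
\end{equation}
Equations (\ref{fresnel}), (\ref{S0}) and (\ref{pert}) prove (\ref{main}). No expansion in the flattening and no assumption of equilibrium has been used.

To see that $A_*$ is optimal, let $\vec e_*$ be a unit eigenvector of $T$ for $-T_*$. It lies in the meridian plane. The tensor $-4A_*\,\vec e_*\otimes\vec e_*$ satisfies (\ref{T}) and has $S=4A_*$. Choose $\nu$ so that (\ref{c2}) matches this tensor, and then $\lambda$ so that (\ref{c3}) does. By (\ref{T}), (\ref{c1}) matches it too, and so $S(h^0)=4A_*$. For this implementation (\ref{pert}) gives $A_{\max}\le(1+\eta/\sin2\theta)A_*$. In particular (\ref{main}) is attained when $\eta=0$.

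\paragraph{The hydrostatic Earth.}
From (\ref{Xv}), (\ref{h}) and (\ref{c1})--(\ref{c3}) we obtain, for every natural implementation:
\begin{align}
a_{20}&=\tfrac14s\big[\Omega^2R^2\big(1-\nu(2-3s)\big)-\lambda j_1\big]\label{a20}\\
F&=w\big[3\nu\,\Omega^2R^2s+\lambda j_2\big]\label{F}\\
G&=\lambda\Gamma\,(1+O(f))+\Omega^2R^2s\,(1+\nu-3\nu s)\label{G}
\end{align}
The terms neglected in (\ref{a20}) and (\ref{F}) are of order $f^2|\lambda|M/R$ and $f(1+|\nu|)\Omega^2R^2$. Eliminating $\lambda$ and $\nu$ gives, at the same accuracy and for $w\neq0$, a sum rule:
\begin{equation}
\label{sum}
4a_{20}+\frac{2-3s}{3w}\,F+\frac{3sj_1-(2-3s)j_2}{3\Gamma}\,G=\Omega^2R^2\sin^2\theta
\end{equation}
By (\ref{quartic}), the three quantities $a_{20}$, $F$ and $G$ can be measured in one laboratory with small tilts. Equation (\ref{sum}) is thus a prediction shared by the whole family.

Take now $\lambda=1$ and $\nu=1/2$. For a homogeneous Earth, $k=1$ and $\Gamma=2M/(5R)$, and expanding (\ref{quartic}) to order $\delta^2$ reproduces the expressions for $a_2$ and $b_2$ in \cite{Bel}. With the observed moment of inertia, (\ref{k}) and (\ref{roots}) give instead at Boulder ($\theta=50^\circ$), whatever the density profile:
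\begin{equation}
a_{20}=(2.4\hbox{ to }2.5)\times10^{-13},\qquad \delta_0=0.052\hbox{ to }0.053\hbox{ rad}
\end{equation}
The tilt of $0.06$ rad proposed in \cite{Bel} would leave an amplitude of about $7\times10^{-14}$. Also, $a_{20}$ changes sign at $s=2j_1/(3\Omega^2R^2)$, near latitude $69^\circ$. Closer to the poles the expression for $\delta_0$ in \cite{Bel} is imaginary, and (\ref{roots}) shows that the two cancelling axes have moved into the meridian plane.

\paragraph{Comparison with the experiments.}
By (\ref{a20}), $a_{20}/s$ is a linear function of $s$. It vanishes at two sites with different non-zero values of $s$, and then everywhere, if and only if:
\begin{equation}
\label{surv}
\nu=0,\qquad \lambda=\Omega^2R^2/j_1
\end{equation}
This value of $\lambda$ lies between $4.9$ and $5.6$. For a hydrostatic Earth and at this order, no untilted experiment can exclude the implementation (\ref{surv}).

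At Berlin ($s=0.371$), Herrmann et al. \cite{Herrmann} report residual modulations at $2\omega$ below $3\times10^{-16}$. Their mean laboratory-fixed amplitudes are $(-0.2\pm11.7)\times10^{-18}$ and $(-10.2\pm14.4)\times10^{-18}$. At D\"usseldorf ($s=0.393$), Eisele et al. \cite{Eisele} find the coefficient $\tilde\kappa_{e-}^{ZZ}$, whose signature is a term of the type $a_{20}$, to be zero within a few parts in $10^{17}$. Both experiments use evacuated cavities. We adopt the conservative bound $|a_{20}|<3\times10^{-16}$ at both sites.

The three implementations of our table predict at Berlin $8\times10^{-14}$, $1.7\times10^{-13}$ and $2.2\times10^{-13}$, far above this bound. More generally, subtracting the values of $a_{20}/s$ at the two sites bounds $\nu$, and either value then bounds $\lambda$:
\begin{equation}
\label{window}
|\nu|\le0.04,\qquad 4.7\le\lambda\le5.8
\end{equation}
The neglected terms are smooth in $\theta$, so they displace this window only by amounts of order $f$. Within it $E>1.6\times10^{-9}$. By (\ref{four}), a tilt of $1^\circ$ then gives $A>1.2\times10^{-13}$ at one of the four azimuths at least. This completes result iv). Unlike (\ref{main}), the window (\ref{window}) depends on the hydrostatic model, since lateral variations of the density add to $a_{20}$ a term proportional to $\lambda$.

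The window closes under one further assumption, which goes beyond our stationary model: that (\ref{h}) also applies to the instantaneous position of the Sun. As in Will's test of Whitehead's theory \cite{Will}, a distant mass then has a large effect. The Sun adds to $Z$ a term of modulus up to $2.5\times10^{-9}|\lambda|$ whose phase turns during the day, and the Berlin data require $|\lambda|<10^{-6}$. The interior of the Earth then drops out. Eliminating $\nu$ from (\ref{a20}) gives $|a_{20}|>8\times10^{-15}$ at one of the two sites, which is excluded. If instead the Sun acts only through its tidal field, as in \cite{Tides}, a tilted experiment is still needed.

\paragraph{The role of the hypotheses.}
Property c) can be dropped if the site is allowed to vary. Let the Earth be spherical and assume only a) and b). The mass term of $h$ on the surface is $-\Lambda\,\vec e_r\otimes\vec e_r$ up to a multiple of $\mathbf 1$, with $\Lambda$ constant. Flatness of (\ref{warp}) and regularity on the axis require $L_1=l$ and $L_2$ constant. Thus, up to a multiple of $\mathbf 1$:
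\begin{equation}
h=-\Lambda\,\vec e_r\otimes\vec e_r+\psi'\,\vec e_\rho\otimes\vec e_\rho+(\Omega^2\rho^2+\psi/\rho)\,\vec e_\varphi\otimes\vec e_\varphi
\end{equation}
for some function $\psi(\rho)$ with $\psi(0)=0$. Let $S_m$ be the supremum of $S(h)$ over the surface. The component $h_{\rho z}$ at latitude $45^\circ$ gives $|\Lambda|\le S_m$. The average of $h_{\rho\rho}-h_{zz}$ over $0\le\rho\le R$ gives $|\psi(R)/R+\Lambda/3|\le S_m$. The value of $h_{\varphi\varphi}-h_{zz}$ at the equator gives $|\Omega^2R^2+\psi(R)/R|\le S_m$. Together these imply $\Omega^2R^2\le\frac73S_m$. Hence the supremum of $A$ over sites and tilts is at least $\frac3{28}\Omega^2R^2\approx2.6\times10^{-13}$.

Property b) cannot be dropped. If in (\ref{xi}) we take:
\begin{equation}
\vec\xi=\tfrac14\Omega^2\big((\rho^2-3z^2)\rho\,\vec e_\rho+(3\rho^2-z^2)z\,\vec e_z\big)
\end{equation}
we obtain $h=\big(2U+\frac32\Omega^2(\rho^2-z^2)\big)\mathbf 1$, and there is no signal at any site or tilt. This metric singles out the plane $z=0$ even when there is no mass to define it.

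A null result with a tilted axis, at an intermediate latitude and a level well below $A_*$ for $A_{\max}$, would therefore exclude every natural implementation at once. The Principle of free mobility could then be kept only by giving up one of the properties a), b) or c).

\end{document}
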